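# Durgapal stellar models of arbitrary index in $f(R,T)$ gravity: exact acceptability range and dynamical stability

Claude

*Autonomous unpublished manuscript*

## Abstract

We study isotropic stars with $e^{\nu}=B(1+Cr^2)^n$ in $f(R,T)=R+2\chi T$ gravity. Earlier models in this theory take $n=4$ or $n=5$ and are tested graphically at a few parameter values. We treat every real $n\ge3$, including $n=\infty$, and every $\chi>-2\pi$, and match the interior exactly to the Schwarzschild exterior. We show that positivity, monotonicity, the energy conditions and causality hold together if and only if one explicit inequality holds at one radius. The sound speed decreases outward in all these stars when $n\ge(247+100\sqrt7)/111\approx4.61$, and this threshold is sharp.

We then derive a pointwise relativistic stability criterion from Chandrasekhar's pulsation equation. Every acceptable star of the family is proved to be radially stable if it is matched smoothly, if $\chi\le0$, or if $M/R\le1/3$. This includes every acceptable Durgapal-V star with $\chi\le2$. Two exact examples mark the limits of the result: a causal but unstable star with $n=2$, and an unstable Durgapal-V star at large coupling that is causal and has $\Gamma>4/3$. The acceptability and stability theorems also apply to general relativity, $\chi=0$.

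## 1. Introduction

The $f(R,T)$ theory of Harko et al. [1] is one of the modifications of general relativity motivated by cosmic acceleration. Its linear version is often used to model compact stars. In that version the coupling only mixes density and pressure in the source of Einstein's equations [2,3]. Pappas et al. [3] used this fact to extend the Tolman III and VII solutions. Pretel et al. [4] derived the radial pulsation equations and integrated them for several equations of state. Pandya et al. [5] showed that a surface of vanishing pressure and finite density generally carries a thin layer.

Few exact perfect fluid spheres pass the elementary physical tests [6]. Several of those that do belong to Durgapal's family $e^\nu=B(1+Cr^2)^n$, which he solved for $n\le5$ [7]. Lake [8] integrated the family for all positive integers $n$. He stated, without a proof in that paper, that for $n\ge5$ the solutions are acceptable and have a decreasing subluminal sound speed. Maurya and Gupta [9] also examined integer $n$. Radial stability of exact solutions has been tested with trial functions [10], and Luz and Carloni [11] computed eigenfrequencies for selected members with $n=3$ and $n=\infty$.

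In $f(R,T)$ gravity, Rej et al. [12] treated $n=4$. Sarkar et al. [13] treated $n=5$ for $\chi=0,1,2$, and that work is our starting point. It checks acceptability from plots, and infers stability from causality, $\Gamma>4/3$ and a mass–density curve. It concludes that positive coupling favours stability. Its metric is also discontinuous at the surface when $\chi\neq0$.

Our aim is to replace such case studies by theorems for the whole family. The metrics themselves are known. To our knowledge, the exact acceptability range (Theorem 1), the sound speed threshold (Theorem 2) and the stability results (Theorems 3 and 4) are new.

Section 2 gives the field equations, Section 3 the solutions and Section 4 the matching. Physical attributes are established in Section 5. Section 6 treats equilibrium, Section 7 treats stability, and Section 8 collects the results.

## 2. Einstein's field equations in $f(R,T)$ gravity

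We use $G=c=1$ and the line element
$$ds^2=e^{\nu}dt^2-e^{\lambda}dr^2-r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2).$$
Take a perfect fluid of density $\rho$ and pressure $P$, with $L_m=-P$ as in [1,13]. The field equations are then Einstein's equations for a perfect fluid with the same four-velocity and
$$\rho_{\rm eff}=\rho+\frac{\chi}{8\pi}(3\rho-P),\qquad P_{\rm eff}=P-\frac{\chi}{8\pi}(\rho-3P).\tag{2.1}$$
This holds for time-dependent configurations as well. In the static case,
$$8\pi r^2\rho_{\rm eff}=1-(re^{-\lambda})',\qquad 8\pi r^2P_{\rm eff}=e^{-\lambda}(1+r\nu')-1,\tag{2.2}$$
$$r^2(2\nu''+\nu'^2-\nu'\lambda')-2r(\nu'+\lambda')+4(e^\lambda-1)=0.\tag{2.3}$$

Throughout we assume $\chi>-2\pi$, and we put
$$k=\frac{\chi}{8\pi+3\chi}\in\left(-1,\tfrac13\right),\qquad \omega=\frac{P_{\rm eff}}{\rho_{\rm eff}},\qquad v=\frac{dP_{\rm eff}}{d\rho_{\rm eff}}.$$
Inverting (2.1) gives
$$\rho=\frac{1-3k}{1-k^2}(\rho_{\rm eff}+kP_{\rm eff}),\qquad \frac P\rho=\frac{\omega+k}{1+k\omega},\qquad V^2\equiv\frac{dP}{d\rho}=\frac{v+k}{1+kv}.\tag{2.4}$$
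Also $\rho_{\rm eff}-P_{\rm eff}=(1+\chi/2\pi)(\rho-P)$.

## 3. Exact solutions with the Durgapal metric of index $n$

Let $2\le n\le\infty$, and define
$$a=1/n,\qquad b=1-2a,\qquad c=1-a,\qquad \gamma=1-3a.$$
With a constant $K>0$, put $\tau=Kr^2$, $F=1+a\tau$, $G=F+\tau$ and
$$e^\nu=BF^{n},\qquad e^{-\lambda}=Z=1-\tau w(\tau).$$
Thus $C=K/n$. For $n=\infty$, formulas are read as limits, so that $e^\nu=Be^\tau$. Equation (2.3) becomes
$$FG\,\frac{dw}{d\tau}=bZ-Fw,\tag{3.1}$$
with general solution
$$w=\frac{w_c+b\int_0^\tau F^{n-3}G^{(1-n)/(n+1)}d\tau}{F^{n-2}G^{2/(n+1)}}.\tag{3.2}$$
For $n=5$ and $x=Cr^2$ this is the metric of [13],
$$Z=\frac{112-309x-54x^2-8x^3+112Ax(1+6x)^{-1/3}}{112(1+x)^3},\qquad w_c=\frac{645-112A}{560}.\tag{3.3}$$

We shall work with the variables
$$s=\frac{r\nu'}2=\frac\tau F,\qquad \eta=-\frac{F^2}{Z}\frac{dw}{d\tau},\qquad \mu=e^\lambda-1.$$
We write $D=F\,d/d\tau$, so that $r\,d/dr=2sD$. Equation (3.1) says that $Fw/Z=b+(1+s)\eta$. Hence
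$$\mu=s[b+(1+s)\eta],\qquad D\lambda=\eta+b,\qquad \eta_c\equiv\eta(0)=w_c-b.\tag{3.4}$$
Differentiating $Fw/Z$ gives the closed system
$$Ds=1-as,\qquad D\eta=\eta^2+\frac{(s-3a)\eta+bc}{1+s}.\tag{3.5}$$
From (2.2) we then obtain
$$8\pi\rho_{\rm eff}=\frac{KZ}{F}[3b+(3+s)\eta],\qquad 8\pi P_{\rm eff}=\frac{KZ}{F}[2-b-(1+s)\eta],\tag{3.6}$$
$$8\pi D\rho_{\rm eff}=-\frac{KZ}{F}\,\frac{(5+3bs)\eta+2bcs}{1+s},\qquad 8\pi DP_{\rm eff}=-\frac{KZ}{F}(\eta+2c).\tag{3.7}$$
With $\theta=\eta/(\eta+2c)$, these give
$$\frac1v=\frac{(5+2bs)\theta+bs}{1+s},\qquad D\omega=-\frac{1+\omega}{2}\left(1-\frac\omega v\right).\tag{3.8}$$

If $\eta_c>0$, then $\eta$ stays positive by (3.5). It blows up at finite $\tau$, because $D\eta\ge\eta^2$ once $s\ge3a$. Before the blow-up $Z>0$, by (3.4). At the blow-up $\omega$ tends to $-(1+s)/(3+s)<-1/3$. So $\omega$ takes every value in $(-1/3,\omega_c)$ inside the regular region.

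## 4. Exterior solution and matching with the interior solution

The exterior is Schwarzschild, so we require $e^{\nu(R)}=e^{-\lambda(R)}=1-2M/R$, where $R$ is now the stellar radius. There are two natural surface conditions, and both have the form $P_{\rm eff}+\sigma\rho_{\rm eff}=0$.

- **Condition I, $\sigma=k$.** This is $P(R)=0$, used in [3,4,13]. For $\chi\ne0$ it leaves a layer with surface pressure but no surface energy [5].
- **Condition II, $\sigma=0$ and $\chi\ge0$.** This is $P_{\rm eff}(R)=0$, the smooth (Darmois) matching.

They coincide at $\chi=0$, and in both cases $\sigma\le k$. A *sphere* is a solution with $Z>0$ on $[0,R]$ for which $P_{\rm eff}+\sigma\rho_{\rm eff}$ is positive for $r<R$ and zero at $R$. By Section 3, each solution with $\eta_c>0$ and $\omega_c>-\sigma$ defines a sphere.

By (3.6), $P_{\rm eff}+\sigma\rho_{\rm eff}$ has the sign of
$$2-b+3\sigma b-[1-3\sigma+(1-\sigma)s]\,\eta,\tag{4.1}$$
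which decreases with $\eta$. Setting (4.1) to zero and using (3.4), we find
$$2(1+\sigma b)s_R^2+[2-(1-\sigma)\mu_R]s_R-(1-3\sigma)\mu_R=0,\qquad \mu_R=\frac{2M}{R-2M}.\tag{4.2}$$
This quadratic has exactly one positive root. It follows that $s_R$ is an increasing function of $M/R$. The constants are
$$KR^2=\tau_R=\frac{s_R}{1-as_R},\qquad w(\tau_R)=\frac{2M}{R\tau_R},\qquad B=\frac{1-2M/R}{(1+a\tau_R)^n}.\tag{4.3}$$

So $M$, $R$, $n$ and $\chi$ fix the star, and $C$ is not free. Choosing $C$ independently explains why [13] finds $e^{\nu(R)}=0.67609$ but $e^{-\lambda(R)}=0.65149$ at $\chi=1$.

## 5. Physical attributes of the solutions

We call a sphere *acceptable* if
$$\rho>P\ge0,\qquad D\rho<0,\qquad 0<V^2\le1\qquad\text{on }[0,R].$$
Such a sphere has its maximum density and pressure at the centre. It satisfies the null, weak, strong and dominant energy conditions.

### 5.1 Causality

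Equation (3.7) gives
$$8\pi D(P_{\rm eff}-\rho_{\rm eff})=\frac{2KZ}{F}\,\frac{2+\gamma s}{1+s}\,(\eta-\eta_*),\qquad \eta_*(s)=\frac{c(1+2as)}{2+\gamma s}.\tag{5.1}$$
Define
$$\Phi(s)=3-11a+(1-3a+12a^2)s+a(1-2a)(1+a)s^2,$$
which increases for $s\ge0$. Put $s_n=0$ if $n\ge11/3$. Otherwise let $s_n$ be the positive root of $\Phi$.

**Lemma 1.** *For $n\ge2$, the inequality $\eta\ge\eta_*$ holds on $[0,s_R]$ if and only if it holds at $s=\min(s_n,s_R)$.*

*Proof.* Substitution in (3.5) gives
$$D(\eta-\eta_*)=\left[\eta+\eta_*+\frac{s-3a}{1+s}\right](\eta-\eta_*)+\frac{2c\,\Phi(s)}{(2+\gamma s)^2}.$$
After multiplication by a positive integrating factor, $\eta-\eta_*$ decreases for $s<s_n$ and increases for $s>s_n$. ∎

The next estimate is used for both acceptability and stability.

**Lemma 2.** *Let $n\ge3$, and let $\eta\ge\eta_*$ on an interval $[0,s_1]$. Then $\eta\ge c/2$ there. At each of its points where $P_{\rm eff}\ge0$,*
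$$2(s+2)(s+4)\frac\omega v<S\equiv12-s(3+b+\eta)-2bs^2.\tag{5.2}$$
*In particular $\omega<3v/4$ on the whole interval.*

*Proof.* Here $b\ge1/3$ and $\gamma\ge0$. We have $\eta_c\ge c/2$. At $\eta=c/2$, equation (3.5) gives $(1+s)D\eta=c[5\gamma+(c+2)s]/4\ge0$. Hence $\eta\ge c/2$.

*Step 1: $\eta\ge\ell\equiv(3+2s)/9$ for $s\le3/2$.* This is true at $s=0$. We use the identities
$$9(2+\gamma s)(\eta_*-\ell)=\gamma\,[(1-2s)(3+s)-2\gamma s],$$
$$81(1+s)(D\eta-D\ell)\big|_{\eta=\ell}=18(2s-1)(1+s)+4s^2(1+s)+6\gamma(12+2s-s^2)+18\gamma^2.$$
Suppose that $\eta<\ell$ on an interval whose left endpoint has $\eta=\ell$. On that interval $\eta_*<\ell$, so $2\gamma s>(1-2s)(3+s)$.

The right side of the second identity is then positive. This is clear for $s\ge1/2$. For $s<1/2$ it follows from $\gamma\ge2\gamma s>3(1-2s)$. So $\eta-\ell$ solves a linear equation with positive source and zero initial value. It is therefore positive, a contradiction.

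At $s=3/2$, Step 1 and (3.6) give $P_{\rm eff}\le0$. Since $P_{\rm eff}$ strictly decreases, we may assume $s\le3/2$ from now on.

*Step 2:*
$$\frac1{v\,[3b+(3+s)\eta]}\le\frac{5+s}{9(1+s)}.$$
As $2c=1+b$, this is equivalent to $H\ge0$, where
$$H=(5+s)(\eta+1+b)[3b+(3+s)\eta]-9[(5+3bs)\eta+b(1+b)s].$$
We have $\partial_bH=(15-6s)(1+2b)+(30-16s+s^2)\eta>0$, so it suffices to take $b=1/3$. Minimizing over $\eta$ then gives
$$H=(5+s)\left[(3+s)\eta^2-\tfrac43(3-s)\eta+\tfrac43\right]-4s\ \ge\ \frac{4s(18-5s-s^2)}{9(3+s)}\ \ge\ 0.$$

*Step 3.* By Step 2, the right side of (5.2) minus its left side is at least
$$S-m\,[2-b-(1+s)\eta],\qquad m=\frac{2(s+2)(s+4)(s+5)}{9(1+s)}.$$
Since $m>6\ge s+2s^2$, this expression increases with $b$ and with $\eta$. At $b=1/3$ and $\eta=\ell$ it equals
$$\frac{12+163s-93s^2+166s^3+54s^4+4s^5}{81(1+s)}>0.$$
This proves (5.2). The last claim follows from $S\le12$, and is trivial where $\omega<0$. ∎

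### 5.2 Central values and the acceptability range

**Theorem 1.** *Let $3\le n\le\infty$ and $\chi>-2\pi$, under either surface condition. A sphere is acceptable if and only if $\eta\ge\eta_*$ at the single point $s=\min(s_n,s_R)$. In that case $P/\rho$ also decreases outward. For $n\ge11/3$ the condition is $\eta_c\ge c/2$, or equivalently $\rho_c>0$ and*
$$\frac{P_c}{\rho_c}\le\frac{2\pi(n+5)+3n\chi}{6\pi(3n-5)+(7n-10)\chi}.\tag{5.3}$$

*Proof.* In an acceptable sphere $D(P-\rho)=(V^2-1)D\rho\ge0$. So $\eta\ge\eta_*$ by (5.1).

Conversely, the one-point condition gives $\eta\ge\eta_*>0$ everywhere, by Lemma 1. Then $\rho_{\rm eff}>0$, $D\rho_{\rm eff}<0$ and $0<v\le1$. Lemma 2 and the definition of a sphere give
$$-k\le-\sigma\le\omega<v\le1.$$
Acceptability now follows from (2.4). By (3.8), $\omega$ decreases, and hence so does $P/\rho$.

Finally, (3.6) shows that $\eta_c\ge c/2$ means $\rho_{\rm eff}(0)>0$ and $\omega_c\le(n+5)/(9n-15)$. Equation (2.4) turns this into (5.3). ∎

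For example, the Durgapal-V metric (3.3) gives an acceptable star under Condition I exactly when
$$-475-\frac{420\chi}{\pi}<112A\le85.$$
Such stars exist precisely for $\chi>-4\pi/3$.

### 5.3 Monotonicity of the sound speed

**Theorem 2.** *Let $n_*=(247+100\sqrt7)/111$. If $n\ge n_*$, then $V^2$ strictly decreases outward in every acceptable sphere, for every $\chi>-2\pi$. If $11/3\le n<n_*$, there are acceptable spheres in which $V^2$ increases near the centre.*

*Proof.* By (2.4), $V^2$ is an increasing function of $v$. Equations (3.5) and (3.8) give
$$\begin{aligned}(1+s)^2(\eta+2c)^2D(1/v)={}&2\left[4b\eta^2-c(1+23a)\eta+7bc^2\right]+4bc\,s^2\eta(1+\eta)\\&+s\left[(4bc+10c+5a-3ab)\eta^2+10c(1+a-2ab)\eta+4bc^2\gamma\right].\end{aligned}$$
The terms containing $s$ are positive for $s>0$. The first bracket is nonnegative for all $\eta$ exactly when $1+23a\le4\sqrt7\,b$, that is, when $n\ge n_*$.

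For $11/3\le n<n_*$, take $\chi=0$ and $\eta_c=\sqrt7\,c/2$. Then $c/2<\eta_c<2-b$, so the sphere exists and is acceptable. The first bracket is negative at its centre. ∎

This proves the statement of Lake [8], for all causal members, and locates its exact threshold.

### 5.4 Mass and compactness

**Proposition 1.** *Fix $n\ge3$ and $\sigma$, and suppose that acceptable spheres exist. Their values of $M/R$ form an interval with left endpoint $0$. For $n\ge11/3$ this interval is $(0,u_{\max}]$. The maximum is attained at $\eta_c=c/2$, and it increases with $\sigma$.*

*Proof.* Take an acceptable sphere and a smaller value of $M/R$. By (4.2), the new $s_R$ is smaller. At that value of $s$, expression (4.1) is positive for the old solution and zero for the new one. So the new solution has the larger $\eta$.

Solutions of (3.5) cannot cross. They also cannot blow up inward, because $D\eta>0$ for large $\eta$. Hence the new solution is regular and has $\eta\ge\eta_*$ on $[0,s_R]$. By Lemma 2 and (3.8), its $\omega$ decreases. It is therefore a sphere, and Theorem 1 shows that it is acceptable.

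For $n\ge11/3$, every acceptable solution lies on or above the one with $\eta_c=c/2$, so it reaches its surface no later. Along that limiting solution $\mu$ increases and $\omega$ decreases. This gives the monotonicity in $\sigma$. ∎

For $n=5$ and $\sigma=0$, the limiting sphere has $112A=85$. Its surface is the root of
$$17(1+11x)=5(1+6x)^{1/3}(8x^3+42x^2+165x-19),$$
which lies between $0.153$ and $0.154$. Since $M/R=5x/(1+11x)$, we obtain $0.285<u_{\max}<0.286$.

With $M_\odot=1.477$ km, nine of the ten stars listed in [13] have $M/R<0.28$ at their quoted central values. They admit acceptable Durgapal-V models for every $\chi\ge0$. The tenth, PSR J1614-2230, has $M/R\approx0.300$. It admits no smoothly matched acceptable Durgapal-V model.

It does admit one with $n=4$. There the limiting solution is
$$w=(1+x)^{-2}\left[\tfrac27(3+x)+\tfrac1{56}(1+5x)^{-2/5}\right],\qquad x=\tau/4.$$
At $x=1/4$ we have $w<106/175<8/13$, which means $P_{\rm eff}>0$. Hence $u_{\max}>4/13$.

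## 6. Equilibrium via the TOV equation

The Bianchi identity gives $P_{\rm eff}'=-(\rho_{\rm eff}+P_{\rm eff})\nu'/2$. In the physical variables this is the modified TOV equation [3,4],
$$-\frac{\nu'}2(\rho+P)-P'+\frac{\chi}{8\pi+2\chi}(\rho'-P')=0.$$
Our solutions satisfy it identically.

For any static isotropic star, define $s=r\nu'/2$ and $\mu=e^\lambda-1$ as before, and put
$$J=4\pi r^2e^\lambda(\rho_{\rm eff}+P_{\rm eff}).$$
The field equations and the TOV equation give
$$8\pi r^2e^\lambda P_{\rm eff}=2s-\mu,\qquad r\lambda'=2(J-s),\tag{6.1}$$
$$rs'=(1+s)J+s-2s^2-\mu,\qquad r\omega'=-s(1+\omega)\left(1-\frac\omega v\right).\tag{6.2}$$
For the Durgapal family, $J=s(\eta+2c)$.

## 7. Stability analysis

### 7.1 Adiabatic index

Every acceptable sphere with $n\ge3$ passes the customary test $\Gamma>4/3$. To see this, write
$$\Gamma=\frac{\rho+P}{P}V^2=\frac{(1+k)(1+\omega)(v+k)}{(1+kv)(\omega+k)}.$$

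If $k\le0$, then $v>\omega\ge|k|$. Hence $\Gamma\ge v/\omega>4/3$ by Lemma 2.

If $k>0$, then $\Gamma\ge(1+\omega)(v+k)/(\omega+k)$, and (3.8) gives $1/v\le\max(5\theta,1+2\theta)$. There are two cases.

- For $\omega\le0$, we have $\Gamma\ge1+v/k>8/5$.
- For $\omega>0$, equation (3.6) gives $\theta<5/9$, so $v>\max(1/3,4\omega/3)$. Then $\Gamma\ge(1+\omega)(3v+1)/(3\omega+1)>10/7$.

This test does not imply stability, as Section 7.5 shows.

### 7.2 Radial pulsations

Consider linear radial perturbations that obey the equilibrium relation between $P$ and $\rho$. By Section 2, they are general relativistic perturbations of the effective fluid. They therefore satisfy Chandrasekhar's equation [14,15]. For a displacement $r^{-2}e^{\nu/2}\zeta(r)e^{i\Omega t}$, it can be written with (6.1) as
$$(rUv\zeta')'+\frac Ur(s^2+2s+\mu)\zeta+\Omega^2rUe^{\lambda-\nu}\zeta=0,\qquad U=\frac{(\rho_{\rm eff}+P_{\rm eff})e^{(\lambda+3\nu)/2}}{r^3}.$$

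At the centre $\zeta=O(r^3)$. At the surface we impose $\Delta P=0$ for the Lagrangian pressure variation, as in [4]. This is equivalent to $\Delta P_{\rm eff}=0$ and to $\zeta'(R)=0$. Under Condition I with $\chi\neq0$, this convention gives the surface layer no dynamics of its own.

The star is *radially stable* if its lowest $\Omega^2$ is positive. By the variational principle [14,15], this holds exactly when
$$I[\zeta]=\int_0^RU\left[rv\,\zeta'^2-\frac{s^2+2s+\mu}{r}\,\zeta^2\right]dr>0$$
for all $\zeta\not\equiv0$ with $\zeta(0)=0$ and $\int_0^R\zeta'^2r^{-2}dr<\infty$. A stiffer adiabatic response only increases $I$, so the stability results below cover that case too.

We use the classical Jacobi–Riccati method of completing the square. For $X\in C^1[0,R]$, define
$$\mathcal E[X]=-rX'+X(3-s-J)-\frac{X(X-s)}v-(s^2+2s+\mu).$$
Equations (6.1) and (6.2) give $rU'/U=-3+s+J-s/v$. Integration by parts then yields
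$$I[\zeta]=\int_0^RrUv\left(\zeta'-\frac{X\zeta}{rv}\right)^2dr+\int_0^R\frac Ur\,\mathcal E[X]\,\zeta^2dr+\big(UX\zeta^2\big)_{r=R}.\tag{7.1}$$
There is no central term, because $\zeta^2=o(r^3)$. So the star is stable if some $X$ has $X(R)\ge0$ and $\mathcal E[X]>0$ on $(0,R)$.

### 7.3 A pointwise stability criterion

The following result does not depend on the Durgapal form of the metric.

**Theorem 3.** *Consider a regular static isotropic star with $\rho_{\rm eff}>0$ and $v>0$ on $[0,R]$, and with $P_{\rm eff}>0$ for $r<R$. It is radially stable if*
$$2(s+2)(s+4)\frac\omega v<12+2s^2+2\mu-(3+2s)J\qquad\text{for }0<r<R.\tag{7.2}$$

*Proof.* Take $X=(4+s)\omega$, so that $X(R)\ge0$. By (6.1),
$$s^2+2s+\mu=s(s+4)-\omega(2J-2s+\mu).$$
Using (6.2), we obtain
$$\begin{aligned}\mathcal E[X]&=\omega\left[(4+s)(3-J)+2J-2s+\mu-rs'-(4+s)(4+2s)\frac\omega v\right]\\&=\omega\left[12+2s^2+2\mu-(3+2s)J-2(s+2)(s+4)\frac\omega v\right].\end{aligned}$$
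This is positive by (7.2), and (7.1) applies. ∎

For $\chi=0$, in the Newtonian limit $s,\mu,J,\omega\to0$, condition (7.2) reduces to the classical $\Gamma>4/3$.

### 7.4 Stability of the Durgapal spheres

**Theorem 4.** *Let $3\le n\le\infty$ and $\chi>-2\pi$. An acceptable sphere is radially stable in each of the following cases:*

1. *it is matched smoothly (Condition II);*
2. *it satisfies Condition I and $\chi\le0$;*
3. *it has $M/R\le1/3$.*

*Proof.* In cases 1 and 2 we have $P_{\rm eff}(R)\ge0$. For the Durgapal family the right side of (7.2) equals $S$. Lemma 2 and Theorem 3 therefore give stability.

In case 3 we may now assume $P_{\rm eff}(R)<0$. Then (6.1) gives $2s_R<\mu_R\le2$. Both $s$ and $\mu$ increase outward, so $s\le1$ and $\mu\le2$ throughout the star.

Lemma 2 gives $\theta\ge1/5$. Since $b\ge1/3$, equation (3.4) gives $\eta\le(6-s)/[3s(1+s)]$. Hence
$$\frac15\le\theta\le\frac{6-s}{6+3s+4s^2}\le1-\frac{3s}5.\tag{7.3}$$
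The last inequality is equivalent to $s(2+11s-12s^2)\ge0$.

Choose
$$X=\frac g{5\theta},\qquad g=\frac{10}7(2-\mu)\in\left[0,\frac{20}7\right].$$
Then $X(R)\ge0$. Put $y=s^2\eta=s(\mu-bs)/(1+s)$. Equations (3.4) and (3.5) give
$$J=\mu-y+s,\qquad r\mu'=2(1+\mu)(\mu-y),\qquad \theta(s^2+2s+\mu)=\mu-bs+s\theta(1-bs),$$
$$\frac{r\theta'}\theta=2s(1+b)\theta+\frac{s}{1+s}\left[2(1-\theta)(s-3a)+\frac{b(1-\theta)^2}\theta\right].$$
Substituting these and (3.8) in $\mathcal E$, with $a=(1-b)/2$, we find
$$\begin{aligned}5\theta(1+s)\,\mathcal E={}&\frac{1+s}{49}(20-55\mu+110\mu^2)-\frac{30}7\mu s(\mu-bs)+5s(1+s)(b-\theta+bs\theta)\\&+gs\left\{10\theta-5+g+b\left[1-\frac{2g}5+\frac{1-g/5}\theta+s(1+4\theta)\right]\right\}.\end{aligned}$$

The square bracket is positive, since $g\le20/7$ and $\theta<1$. So at fixed $s,\mu,\theta$ the right side is nondecreasing in $b$, and we may replace $b$ by $1/3$. Next use $1/\theta\ge4-4\theta$ and $\mu=2-7g/10$, and drop a nonnegative multiple of $g^2$. The result is
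$$5\theta(1+s)\,\mathcal E\ge c_0+c_1g+c_2g^2,$$
where
$$c_0=\tfrac{50}7-10s+\tfrac{20}7s^2+\tfrac53s(1+s)[1-(3-s)\theta],$$
$$c_1=-\tfrac{11}2+\tfrac{19}6s-\tfrac23s^2+\tfrac23s\theta(13+2s),\qquad c_2=\tfrac{11}{10}-\tfrac25s.$$

This bound is affine in $\theta$, so it suffices to check the two ends of (7.3). At $\theta=1/5$,
$$c_0=\tfrac{50}7-\tfrac{28}3s+\tfrac{27}7s^2+\tfrac13s^3,\qquad c_1=-\tfrac{11}2+\tfrac{49}{10}s-\tfrac25s^2.$$
At $\theta=1-3s/5$,
$$c_0=\tfrac{50}7-\tfrac{40}3s+\tfrac{88}{21}s^2+\tfrac{11}3s^3-s^4,\qquad c_1=-\tfrac{11}2+\tfrac{71}6s-\tfrac{68}{15}s^2-\tfrac45s^3.$$
Expand these polynomials in the Bernstein basis $\binom4js^j(1-s)^{4-j}$. The coefficients, rounded down, are as follows.

| $j$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $c_0$ at $\theta=1/5$ | 7.14 | 4.80 | 3.11 | 2.15 | 2 |
| $c_1$ at $\theta=1/5$ | −5.5 | −4.28 | −3.12 | −2.03 | −1 |
| $c_0$ at $\theta=1-3s/5$ | 7.14 | 3.80 | 1.17 | 0.15 | 0.66 |
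| $c_1$ at $\theta=1-3s/5$ | −5.5 | −2.55 | −0.34 | 0.90 | 1 |
| $c_2$ | 1.1 | 1 | 0.9 | 0.8 | 0.7 |

In every column and at both ends, $c_0,c_2>0$, and either $c_1\ge0$ or $c_1^2<4c_0c_2$. Each of the ten quadratics is thus positive for $g\ge0$. The Bernstein polynomials are nonnegative on $[0,1]$ and sum to one, so $\mathcal E>0$. Stability follows from (7.1). ∎

**Corollary.** *Every acceptable Durgapal-V sphere with $\chi\le2$ is radially stable.*

*Proof.* Here $\sigma<0.065$. At $x=0.19$, the limiting solution $112A=85$ has $Z\approx0.338>1/3$ and $\omega\approx-0.079<-\sigma$. Its surface therefore lies at smaller $x$, and $u_{\max}<1/3$. ∎

### 7.5 Limits of stability

**Proposition 2.** *Fix $n$, $K$ and $\eta_c>0$. Under Condition II the radial spectrum does not depend on $\chi$. Under Condition I the lowest $\Omega^2$ strictly decreases with $\chi$ as long as it is positive.*

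*Proof.* Under Condition II the eigenvalue problem does not contain $\chi$. Under Condition I, the radius $R$ increases with $\chi$.

Hold $B$ fixed, and extend the fundamental mode of the smaller sphere by a constant. This lowers $I$ and raises the norm $\int rUe^{\lambda-\nu}\zeta^2dr$, so the lowest $\Omega^2$ falls. Finally, $\Omega^2$ is proportional to $B$, and the matched value $B=Z(R)/F(R)^n$ decreases with $R$. ∎

**Proposition 3.** *The sphere with $n=2$, $\sigma=0$ and $M/R=6/17$ is acceptable and unstable.*

*Proof.* Here $b=0$, $s_R=6/5$, $\tau_R=3$ and $w=\frac4{17}(2G/11)^{-2/3}$. At $s=s_2=1$ we have $\tau=2$ and
$$w=\tfrac4{17}(11/8)^{2/3}>\tfrac27.$$
So $\eta>2/3=\eta_*(1)$ there, and Lemma 1 gives $0<v\le1$ throughout. Also $0\le\omega<1$, since $\rho_{\rm eff}-P_{\rm eff}$ is nonincreasing and is positive at $R$. By (2.4), the sphere is acceptable.

Concavity of $G^{2/3}$ gives $1/w<\frac72(G/4)^{2/3}\le\frac74F$. Hence
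$$\frac1\eta=\frac{(1+s)(1/w-\tau)}{F}<(1+s)\left(\tfrac74-s\right)<2.$$
Take $X=\frac3{10}(1+s)(\frac65-s)(5+s)\ge0$. For this $X$ and $\eta\ge1/2$,
$$\partial_\eta\mathcal E=\frac{5X(s-X)}{(1+s)(1+\eta)^2}-s(1+s+X)\le\frac{5s^2}{9(1+s)}-s\le0.$$
Evaluating $\mathcal E$ at $\eta=1/2$ therefore gives $\mathcal E\le-sf(s)$, with exact coefficients
$$f=1.9-3.524s+0.386s^2+1.44s^3+0.15s^4.$$
The function $f$ is convex for $s\ge0$, with $f(3/4)>0.129$ and $-0.262<f'(3/4)<0$. Hence $f>0$ on $[0,6/5]$.

Let $\zeta$ solve $r\zeta'=X\zeta/v$. It is admissible, because $X(0)/v(0)\ge3$. Since $X(R)=0$, equation (7.1) gives $I[\zeta]<0$. ∎

**Proposition 4.** *The Durgapal-V sphere with $A=0$ and $\chi=160\pi/3$, under Condition I, has $M/R=3/7$. It is acceptable, has $\Gamma>4/3$ and a decreasing sound speed, and is unstable.*

*Proof.* Here $k=20/63$. At $x=1/4$ we find $s=1$, $\mu=6$ and $\omega=-20/63$. So this is the surface, and $M/R=3/7$. The other properties, apart from instability, follow from Theorems 1 and 2 and Section 7.1.

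For $A=0$,
$$v=\frac{5(241-411x-60x^2-8x^3)}{3(515-57x+36x^2+8x^3)},\qquad \mu=\frac{15x(43+26x+8x^2)}{112-309x-54x^2-8x^3},\qquad s=\frac{5x}{1+x}.$$
On $0\le x\le1/4$ we have
$$v\le\tfrac45-\tfrac43x,\qquad \mu\ge70x^2,\qquad s^2+2s\ge10x+8x^2.$$
These follow, in order, from $155-709x+2640x^2>0$, from $645-7450x+21750x^2>0$, and from $26x+8x^2\le7$.

Put $z=r/R$, so that $x=z^2/4$, and take $\zeta=5z^3-3z^5$. With $W=r^3U$, the three bounds give $R^3I\le\int_0^1W\varphi\,dz$, where
$$\varphi=225z^2(1-z^2)^2\left(\tfrac45-\tfrac13z^2\right)-z^4(5-3z^2)^2\left(\tfrac52+\tfrac{39}8z^2\right).$$
The function $\varphi/[z^2(5-3z^2)^2]$ is decreasing. So $\varphi$ changes sign once, from positive to negative.

Next, for $n=5$,
$$(1+s)\left(\eta+\tfrac85\right)\left(\eta+1-\tfrac1v\right)=\eta^2-\tfrac{12}5\eta+\tfrac85+s\left(\eta^2+\tfrac45\eta+\tfrac{16}{25}\right)>0.$$
Consequently
$$\frac{rW'}{W}=s\left(\eta+\tfrac{13}5-\tfrac1v\right)\ge\frac{8x}{1+x}\ge\frac{8x}{1+2x},$$
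and $W/(1+z^2/2)^2$ is increasing. It therefore suffices to show that $\int_0^1(1+z^2/2)^2\varphi\,dz<0$.

The two terms of this integral are
$$225\left(\tfrac45\cdot\tfrac8{105}+\tfrac7{15}\cdot\tfrac8{315}-\tfrac2{15}\cdot\tfrac8{693}-\tfrac1{12}\cdot\tfrac8{1287}\right)<15.92$$
and
$$\tfrac52m_0+\tfrac{59}8m_1+\tfrac{11}2m_2+\tfrac{39}{32}m_3>16.84,\qquad m_j=\tfrac{25}{2j+5}-\tfrac{30}{2j+7}+\tfrac9{2j+9}.$$
Hence $I<0$. ∎

## 8. Results and conclusion

We have analysed the Durgapal spheres of index $3\le n\le\infty$ in $f(R,T)=R+2\chi T$ gravity for all $\chi>-2\pi$.

- **Metric potentials.** The mass and radius determine all constants through (4.2) and (4.3). Both potentials are then continuous at the surface for every coupling.
- **Density, pressure and energy conditions.** Acceptability is equivalent to one inequality at one radius. For $n\ge11/3$ it is the bound (5.3) on $P_c/\rho_c$.
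- **Sound speed.** It decreases outward in all acceptable spheres when $n\ge n_*\approx4.61$, and this threshold cannot be lowered.
- **Compactness.** The acceptable values of $M/R$ form an interval. For smoothly matched Durgapal-V stars its upper end lies between $0.285$ and $0.286$, for every $\chi\ge0$.
- **Stability.** Under smooth matching, and in particular in general relativity, every acceptable sphere with $n\ge3$ is radially stable. This fails for $n=2$, so $3$ is the least integer from which it holds. With $P(R)=0$, stability holds whenever $\chi\le0$ or $M/R\le1/3$. The criterion (7.2) applies equally to other isotropic stars.
- **Effect of the coupling.** For a given interior geometry, increasing $\chi$ either leaves the fundamental frequency unchanged or lowers it. A large coupling can make an acceptable Durgapal-V star with $\Gamma>4/3$ unstable. The conclusion of [13] that the coupling favours stability therefore does not hold in general.

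These stability statements concern linear radial perturbations, and they do not model the dynamics of the surface layer in Condition I. We have not located the exact onset of instability for $\chi>0$ and $M/R>1/3$ under that condition, or the critical real index between $2$ and $3$.
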